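# A short proof of the linear Erdős–Ko–Rado theorem in the partition lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Liao and Zhang proved the following for $N\ge 8k$. If any two members of a family of partitions of an $N$-set into $N-k$ blocks both put some pair of points together, then the family has at most $S(N-1,N-k)$ members, and only stars attain this bound. We give a short, elementary, self-contained proof, including the equality case. The same argument improves the range of their $t$-intersection theorem from quadratic to linear in $k$, and the range of their Hilton–Milner theorem from order $k^6$ to order $k^{5/2}$.

## 1. Introduction

We identify a partition of $[N]$ with its set of *edges*, the pairs of points that lie in a common block. Its *rank* is $N$ minus its number of blocks. Let $\mathcal P$ be the set of partitions of rank $k$. These are the rank-$k$ flats of the graphic matroid $M(K_N)$.

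A family is *intersecting* if any two of its members share an edge. A *star* consists of all members of $\mathcal P$ that contain a given edge. Its size is the Stirling number of the second kind $S(N-1,N-k)$.

Czabarka conjectured that stars are largest intersecting families whenever $N\ge 2k+1$; see Erdős and Székely [4]. Versions with prescribed block sizes and sufficiently many blocks were proved by Meagher, Shirazi and Stevens [7] and by Kupavskii [5]. The best result I know on the conjecture itself is the main theorem of Cao, Liao and Zhang [2, Theorem 1.2], whose $n+1$ is our $N$.

**Theorem 1.** *Let $k\ge2$ and $N\ge 8k$. Every intersecting family $\mathcal A\subseteq\mathcal P$ satisfies $|\mathcal A|\le S(N-1,N-k)$, with equality if and only if $\mathcal A$ is a star.*

The proof in [2], the only one I know of, separates partitions with few edges from those with many. It treats the first kind by a multistage peeling procedure. It treats the second by a tail estimate that needs an occupancy model, log-concavity, exponential tilting, a local probability bound, separate arguments for $k<120$ and $k\ge120$, and an appendix of numerical estimates. A switching argument then finishes the proof.

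**What is new.** We replace both the peeling procedure and the entire tail analysis by one averaging lemma, Lemma 3. Applied to the edges of one member of the family, it bounds the partitions with few edges. Applied to all edges of $K_N$, it bounds those with many. We replace the switching by conditioning on all points but one. Sections 2 and 3 contain the whole proof, which uses no outside results and treats all $k$ at once.

Section 4 is not needed for Theorem 1. It uses the same lemmas to prove the other two theorems of [2] in wider ranges.

**What is borrowed.** The split by number of edges, the final comparison with a star, and Lemma 1 come from [2]. The kernels below are a one-step version of the spread links of [1, 6], which [2] uses with rank in place of size. Lemma 3(b) is the classical branching argument of Erdős and Lovász [3].

## 2. Three lemmas

Put $b=N-k$, the number of blocks of a member of $\mathcal P$. For a partition $X$, the symbol $|X|$ denotes its number of edges. If $X$ has rank $j$, then $|X|\le\binom{j+1}2$, with equality only when $X$ is a clique on $j+1$ points.

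We regard a single edge as a partition of rank one. For an edge $e\notin X$, let $X\vee e$ be obtained by merging the two blocks that $e$ joins. This raises the rank by one. For $\mathcal F\subseteq\mathcal P$, write
$$\mathcal F[X]=\{F\in\mathcal F: X\subseteq F\}.$$
If $X$ has rank $j\le k$, contracting its blocks identifies $\mathcal P[X]$ with the partitions of an $(N-j)$-set into $b$ blocks. Hence
$$|\mathcal P[X]|=E_j:=S(N-j,b).$$
In particular, a star has size $E_1$.

The first two lemmas follow from one observation.

> $(*)$ Let $Q$ be a uniformly random partition of a finite set into $b$ blocks, and let $v$ be a point. Condition on the partition $Q-v$ of the other points. If $Q-v$ has $b-1$ blocks, then $v$ is a singleton of $Q$. Otherwise $v$ joins each of the $b$ blocks of $Q-v$ with probability $1/b$.

**Lemma 1.** *For $0\le j<k$ we have $NE_{j+1}\le (2k/b)E_j$.*

*Proof.* Take $Q$ on $N-j$ points. A given point is a non-singleton with probability $bE_{j+1}/E_j$. A block of size $s\ge2$ contributes $s-1\ge s/2$ to the rank $k-j$ of $Q$, so at most $2(k-j)$ points are non-singletons. By symmetry,
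$$\frac{bE_{j+1}}{E_j}\le\frac{2(k-j)}{N-j}\le\frac{2k}N.\qquad\square$$

**Lemma 2.** *Let $N\ge8k$, let $F\in\mathcal P$, and let $T$ be a partition of rank $t\le k$. At least $7^{-|F|/N}E_t$ members $Q$ of $\mathcal P[T]$ satisfy $Q\cap F\subseteq T$.*

*Proof.* Contract the blocks of $T$ to points $v_1,\dots,v_{N-t}$. The edges of $F\setminus T$ give a graph $H$ on these points with at most $|F|$ edges. A spanning forest of $F$ has $k$ edges, and its image connects each component of $H$. So each component has at most $k+1$ vertices. Let $d_i$ be the number of neighbours of $v_i$ among $v_1,\dots,v_{i-1}$. Then $d_i\le k$ and $\sum d_i\le|F|$.

Let $Q$ be a uniformly random partition of these points into $b$ blocks. Let $A_i$ be the event that the block of $v_i$ contains no earlier neighbour of $v_i$. The condition $Q\cap F\subseteq T$ says that all the $A_i$ occur. The events $A_1,\dots,A_{i-1}$ are determined by $Q-v_i$, so $(*)$ gives
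$$\Pr(A_i\mid A_1,\dots,A_{i-1})\ \ge\ 1-\frac{d_i}b\ \ge\ e^{-d_i/(b-d_i)}\ \ge\ 7^{-d_i/N}.$$
The last step uses $b-d_i\ge 3N/4$ and $e^{4/3}<7$. Now multiply over $i$. $\square$

Let $R\ge1$ and let $\mathcal F\subseteq\mathcal P$ be nonempty. Call a partition $X$ an *$R$-kernel* of $\mathcal F$ if $\mathcal F[X]\neq\varnothing$ and
$$|\mathcal F[X\vee e]|<|\mathcal F[X]|/R\qquad\text{for every edge }e\notin X.$$
Every member of $\mathcal F$ is an $R$-kernel, and every $R$-kernel has rank at most $k$.

**Lemma 3.** *Let $X$ be an $R$-kernel of $\mathcal F$, of rank $j$.*

*(a) For every nonempty set $G$ of edges, some $F\in\mathcal F[X]$ satisfies $|(F\cap G)\setminus X|<|G|/R$.*

*(b) If no $R$-kernel has smaller rank, then $|\mathcal F[Y]|\le R^{\,j-i}E_j$ for every partition $Y$ of rank $i\le j$.*

*Proof.* (a) A uniformly random member of $\mathcal F[X]$ contains each edge outside $X$ with probability less than $1/R$. Take expectations.

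(b) Use downward induction on $i$. The case $i=j$ is trivial. If $i<j$, then $Y$ is not an $R$-kernel. So either $\mathcal F[Y]$ is empty, or $|\mathcal F[Y]|\le R\,|\mathcal F[Y\vee e]|$ for some $e\notin Y$. $\square$

## 3. Proof of Theorem 1

Let $N\ge8k$. Then $2k/b\le2/7$, so Lemma 1 gives
$$N^{j-1}E_j\le(2/7)^{j-1}E_1\qquad(1\le j\le k).\tag{1}$$
Call $F\in\mathcal P$ *light* if $|F|\le N$, and *heavy* otherwise.

**Claim A.** *If $\mathcal L$ is a nonempty intersecting family of light partitions with no common edge, then $|\mathcal L|\le\frac67E_1$.*

*Proof.* Let $X$ be an $N$-kernel of $\mathcal L$ of least rank $j$. For each $G\in\mathcal L$ we have $|G|/N\le1$, so Lemma 3(a) gives $F\in\mathcal L$ with $F\cap G\subseteq X$. Since $F\cap G\ne\varnothing$, every $G\in\mathcal L$ contains an edge of $X$. There is no common edge, so $j\ge2$. By Lemma 3(b), (1), and the inequality $\binom{j+1}2\le3^{j-1}$,
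$$|\mathcal L|\le\sum_{e\in X}|\mathcal L[e]|\le\binom{j+1}2N^{j-1}E_j\le\Big(\frac67\Big)^{j-1}E_1\le\frac67E_1.\qquad\square$$

**Claim B.** *Every nonempty family $\mathcal H$ of heavy partitions has a member $F$ with $|\mathcal H|<7^{-|F|/N}E_1$. In particular, $|\mathcal H|<\frac17E_1$.*

*Proof.* Let $X$ be an $N$-kernel of $\mathcal H$ of least rank $j$. Apply Lemma 3(a) with $G$ the set of all $\binom N2$ edges. It gives $F\in\mathcal H$ with
$$|F|<|X|+\frac N2<\binom{j+1}2+\frac{|F|}2.$$
Therefore
$$8j\le N<|F|<j(j+1).\tag{2}$$
This forces $j\ge8$. Hence $N<j(j+1)<2^{j-1}$ and $|F|/N<(j+1)/8<(j-1)/4$. By Lemma 3(b) with $Y=\varnothing$, (1), and the inequality $(4/7)^4<1/7$,
$$|\mathcal H|\le N^jE_j\le N\Big(\frac27\Big)^{j-1}E_1<\Big(\frac47\Big)^{j-1}E_1<7^{-(j-1)/4}E_1<7^{-|F|/N}E_1.\qquad\square$$

*Proof of Theorem 1.* Stars are intersecting and have size $E_1$. It therefore suffices to show that $|\mathcal A|<E_1$ when $\mathcal A$ is intersecting and lies in no star. Let $\mathcal L$ be the family of its light members.

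If $\mathcal L$ is empty or has no common edge, the two claims give $|\mathcal A|<\frac67E_1+\frac17E_1=E_1$.

Otherwise, let $a$ be a common edge of $\mathcal L$. Then $\mathcal H=\mathcal A\setminus\mathcal A[a]$ is a nonempty family of heavy partitions. Take $F\in\mathcal H$ as in Claim B. Since $a\notin F$, Lemma 2 with $T=a$ shows that more than $|\mathcal H|$ members of the star $\mathcal P[a]$ share no edge with $F$. None of them belongs to $\mathcal A$. Hence
$$|\mathcal A|=|\mathcal A[a]|+|\mathcal H|<E_1.\qquad\blacksquare$$

## 4. Two by-products

### 4.1 A linear range for every $t$

A family is *$t$-intersecting* if $F\cap G$ has rank at least $t$ for all members $F,G$. The next result is proved in [2, Theorem 1.3] under the stronger hypothesis $N-k\ge2(t+2)^{2t}(2t)!\,\big(\binom{k+1}2+1\big)$.

**Theorem 2.** *Let $k>t\ge1$ and $N-k\ge(t+1)2^{t+2}k$. Every $t$-intersecting family $\mathcal A\subseteq\mathcal P$ satisfies $|\mathcal A|\le S(N-t,N-k)$, with equality if and only if $\mathcal A=\mathcal P[T]$ for a partition $T$ of rank $t$.*

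*Proof.* Put $c=(t+1)2^{t+2}\ge16$. Lemma 1 gives $N^{j-t}E_j\le(2/c)^{j-t}E_t$ for $t\le j\le k$. Call a family *trivial* if it lies in $\mathcal P[T]$ for some $T$ of rank $t$. We must show that a nontrivial $\mathcal A$ has size less than $E_t$.

*Light partitions.* Suppose that the family $\mathcal L$ of light members of $\mathcal A$ is nontrivial. Let $X$ be an $N$-kernel of $\mathcal L$ of least rank, and write this rank as $t+s$. For each $G\in\mathcal L$, Lemma 3(a) gives $F\in\mathcal L$ with $F\cap G\subseteq X$. So $G$ contains a rank-$t$ partition $T\subseteq X$. Since $\mathcal L$ is nontrivial, $s\ge1$.

To specify such a $T$, first choose the $t$ points that are not least in their $T$-blocks. They lie among the $t+s$ points that are not least in their $X$-blocks. Then choose for each of them the least point of its $T$-block, from the at most $s+1$ unchosen points of its $X$-block. So there are at most $\binom{t+s}{s}(s+1)^t\le(t+1)^s2^{st}=(c/4)^s$ choices of $T$. By Lemma 3(b),
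$$|\mathcal L|\le(c/4)^s(2/c)^sE_t\le E_t/2.$$

*Heavy partitions.* Let $\mathcal H$ be a nonempty family of heavy partitions, and choose $j$ and $F$ as in the proof of Claim B. Now (2) improves to $cj\le N<|F|<j(j+1)$. Hence $j\ge c\ge3t$ and $|F|/N<j/3$.

We also have $(j+1)^{2t}\le2^j$. Since $\log(j+1)/j$ decreases, it suffices to check this at $j=c$. There it follows from $c+1\le2^{2t+3}$ and $2t(2t+3)\le4(t+1)^2\le c$. Thus $N^t<2^j$, and
$$|\mathcal H|\le N^jE_j\le N^t\,8^{-(j-t)}E_t<2^{-j}E_t<7^{-|F|/N}E_t.\tag{3}$$

*Conclusion.* If $\mathcal L$ is nontrivial, then $|\mathcal A|<(\frac12+\frac17)E_t<E_t$. Otherwise $\mathcal L\subseteq\mathcal P[T]$ for some $T$ of rank $t$, and we apply (3) to $\mathcal H=\mathcal A\setminus\mathcal A[T]$. By Lemma 2, more than $|\mathcal H|$ members $Q$ of $\mathcal P[T]$ satisfy $Q\cap F\subseteq T\cap F\subsetneq T$. For these, $Q\cap F$ has rank less than $t$, so $Q\notin\mathcal A$. Hence $|\mathcal A|<E_t$. $\blacksquare$

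### 4.2 The Hilton–Milner theorem

Let $k\ge2$. Fix a set $W$ of $k+2$ points and an edge $a=uv$ inside it. For $w\in W$, let $C_w\in\mathcal P$ be the clique on $W\setminus\{w\}$. Following [2], put
$$\mathcal G=\{C_u,C_v\}\cup\{F\in\mathcal P[a]:F\cap C_u\ne\varnothing\}.$$
This family is intersecting, because $C_u$ meets $C_v$ and a partition containing $a$ meets $C_u$ exactly when it meets $C_v$. It has no common edge, because it contains every $C_w$.

Put $m=\binom{k+1}2$. The next result is [2, Theorem 1.5], which for $k\ge3$ assumes the stronger hypothesis $N-k\ge3\big(m^3+\binom m2\big)$. Our treatment of $k=2$ and the final identification of the cliques follow [2].

**Theorem 3.** *Suppose that $k=2$ and $N\ge4$, or that $k\ge3$ and $N(N-k)\ge8km^2$. If $\mathcal A\subseteq\mathcal P$ is intersecting and has no common edge, then $|\mathcal A|\le|\mathcal G|$. Equality holds if and only if $\mathcal A$ is $\mathcal G$ up to relabelling the points.*

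*Proof.* A partition of rank two is a triangle or a pair of disjoint edges. Any two distinct edges lie in exactly one such partition.

*The case $k=2$.* Here $\mathcal G$ consists of the four triangles on $W$ and one perfect matching of $W$.

Suppose that all members of $\mathcal A$ are triangles, two of them being $123$ and $124$. Some member avoids the edge $12$, and any such member is $134$ or $234$. It follows that all members lie in $\{1,2,3,4\}$, so $|\mathcal A|\le4$.

Otherwise, say $M=\{12,34\}\in\mathcal A$. Every other member contains exactly one edge of $M$, and both kinds occur. The members of one kind meet any member $Q$ of the other kind in distinct edges of $Q\setminus M$. So there are at most two of each kind, and $|\mathcal A|\le5$. At equality all four are triangles. Triangles $12x$ and $34y$ share an edge only if $x\in\{3,4\}$ and $y\in\{1,2\}$, so $\mathcal A$ is then a copy of $\mathcal G$.

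*The case $k\ge3$.* Lemma 1 gives $E_{j+1}\le E_j/(4m^2)$. Assume $|\mathcal A|\ge|\mathcal G|$. The $m$ partitions $a\vee e$ with $e\in C_u$ are distinct, so Bonferroni's inequality gives
$$|\mathcal A|\ge|\mathcal G|>mE_2-\binom m2E_3\ge\Big(m-\frac18\Big)E_2.\tag{4}$$

We now use $m$-kernels of $\mathcal A$. Members and kernels have at most $m$ edges. So Lemma 3(a) shows first that every kernel meets every member, and then, taking $G$ to be a kernel, that any two kernels meet.

Let $X$ be a kernel of least rank $j$. As in Claim A, $j\ge2$ and $|\mathcal A|\le|X|\,m^{j-1}E_j\le m^jE_j$. For $j\ge3$ this is at most $mE_2/4$, contrary to (4). So $j=2$.

For each $e\in X$, choose $G_e\in\mathcal A$ avoiding $e$. Every member of $\mathcal A$ contains one of the at most $3m$ rank-two partitions $e\vee f$ with $e\in X$ and $f\in G_e$. Any of these that is not a kernel lies in at most $mE_3$ members. Writing $\mathcal K$ for the family of kernels of rank two, we get
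$$|\mathcal A|\le|\mathcal K|E_2+3m^2E_3\le\Big(|\mathcal K|+\frac34\Big)E_2.$$
By (4), $|\mathcal K|\ge m\ge6$. By the case $k=2$, the family $\mathcal K$ has a common edge, which we relabel as $a$.

Some $C\in\mathcal A$ avoids $a$. Every such $C$ meets all the pairwise disjoint sets $K\setminus\{a\}$ with $K\in\mathcal K$. Hence $C$ has exactly $m$ edges, it is a clique on $k+1$ points, and $\mathcal K=\{a\vee e:e\in C\}$. So $C\vee a$ is the smallest partition containing all members of $\mathcal K$, and it does not depend on $C$.

If $a$ is vertex-disjoint from $C$, then $C\vee a$ determines $C$. Otherwise $C\vee a$ is a clique on $k+2$ points, and there are two possibilities for $C$. In both cases $C$ remains a clique on $k+1$ points when $a$ is contracted, so exactly $|\mathcal G|-2$ members of $\mathcal P[a]$ meet $C$. Thus $|\mathcal A|\le|\mathcal G|$, and equality forces the second case, with $\mathcal A$ a copy of $\mathcal G$. $\blacksquare$
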